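# Widths of highly excited predissociation resonances: degenerate couplings, smooth potentials and polynomially sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinez and Sordoni proved that highly excited predissociation resonances satisfy $h\log|\operatorname{Im}\rho|\to-2S_0$ if the resonant state is not exponentially small where a minimal geodesic leaves the well. They assumed global analyticity, a spectral gap, transversal crossings and an elliptic coupling. We remove the gap and transversality assumptions. We require analyticity only at infinity and near finitely many points, and we allow the coupling to vanish at those points. For smooth coefficients and elliptic coupling, we determine the width up to powers of $h$, in every dimension.

## 1. Results

### Setting

On $\mathbb R^n$ consider
$$P=\begin{pmatrix}P_1&hW\\ hW^*&P_2\end{pmatrix},\qquad P_j=-h^2\Delta+V_j,\qquad W=r_0(x)+h\,r_1(x)\cdot\nabla ,$$
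with smooth bounded coefficients and real $V_j$. We assume:

**(H1)** The well $U=\{V_1\le0\}$ is nonempty and compact, $\nabla V_1\ne0$ on $\partial U$, and $V_2>0$ on $U$. The energy $0$ is non-trapping for $p_2=\xi^2+V_2$.

**(H2)** The coefficients extend boundedly and holomorphically to $\{|\operatorname{Re}x|>R_0,\ |\operatorname{Im}x|<\delta_0|\operatorname{Re}x|\}$. There $\operatorname{Re}V_1\ge c>0$, and $V_2$ has a negative limit at infinity.

Resonances are the eigenvalues of the operator $P_\theta$ obtained by the distortion $x\mapsto x+i\theta\kappa(|x|)x$. Here $\kappa$ is smooth and nondecreasing, vanishes exactly on $[0,R]$, and equals $1$ near infinity. We fix $R$ large and $\theta>0$ small. Throughout, $h\to0$ along a sequence and
$$P_\theta u=\rho u,\qquad \|u\|=1,\qquad \rho\to0,\qquad |\operatorname{Im}\rho|\le h .$$

Put $V=\min(V_1,V_2)$. For small $E$, let $U_E$ be the compact region bounded by the part of $\{V_1=E\}$ near $\partial U$, and let $\mathcal M_E=\{V_2\le E\}$ be the *sea*. In the metric $(V-E)_+dx^2$, let $\varphi$ and $\tilde\varphi$ be the distances to $U_E$ and $\mathcal M_E$. Let $S=S(E)$ be the distance between these sets, and $S_0=S(0)$.

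A *minimal geodesic* $\gamma=(x_t)_{0\le t\le T}$ is a path of length $S$ from $U_E$ to $\mathcal M_E$ that meets these sets only at its ends. We parametrize it by $|\dot x_t|=2\sqrt{V-E}$ and put $\xi_t=\dot x_t/2$. Its *foot* is $x_0$. Its *crossing points* are its points on the *crest* $\{V_1=V_2\}$.

Suppose $\nabla V_1\neq\nabla V_2$ at every crossing point of $\gamma$. By Lemma 1, the crossings are then transversal and finite in number. At a crossing $(x_*,\xi_*)$, let $b(x,\xi)$ be the principal symbol of $W^*$ if $\gamma$ enters $\{V_2<V_1\}$, and of $W$ otherwise. We call such a $\gamma$:

* *elliptic* if $b(x_*,i\xi_*)\neq0$ at each crossing;
* *admissible* if near each crossing the coefficients of $P$ are analytic and $b=b_0(x)b_1(x,\xi)$, where $b_0,b_1$ are analytic, $b_1(x_*,i\xi_*)\ne0$, and $b_0$ does not vanish identically on the crest near $x_*$.

For analytic coefficients and $W=r_0(x)$, the last condition says only that $r_0$ does not vanish identically on the crest near $x_*$.

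### Known results

Klein [Kl] proved the exponential upper bound on the widths. Grigis and Martinez [GM] found the asymptotics for the lowest resonance of a point well. Ashida [As] treated highly excited resonances for $n=1$.

For highly excited resonances with $n\geq 2$, the best result I know is that of Martinez and Sordoni [MS]. They prove $h\log|\operatorname{Im}\rho|\to-2S_0$ under the following assumptions:

* the coefficients are analytic everywhere;
* the corresponding eigenvalue of the well is isolated by a gap that is not exponentially small;
* $u$ is not exponentially small near the foot of an elliptic minimal geodesic with finitely many crossings, all transversal.

The scalar analogue [DM] also assumes global analyticity and a gap. For smooth scalar potentials, [FLM] treats point wells and [TW] gives partial reverse Agmon estimates. Vanishing couplings are treated in [Lo] for $n=1$ and classically allowed crossings.

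### New results

**Theorem A.** Assume (H1) and (H2). Let $Y$ be the set of feet of the minimal geodesics at energy $0$.

1. Let $y\in Y$ be the foot of an admissible geodesic. If $h\log\|u\|_{L^2(\mathcal W)}\to0$ for every neighbourhood $\mathcal W$ of $y$, then $h\log|\operatorname{Im}\rho|\to-2S_0$.
2. If $u$ is exponentially small near $Y$, then $\limsup h\log|\operatorname{Im}\rho|<-2S_0$.
3. If all minimal geodesics are admissible, then $h\log|\operatorname{Im}\rho|\to-2S_0$ if and only if $h\log\|u\|_{L^2(\mathcal W)}\to0$ for every neighbourhood $\mathcal W$ of $Y$.

Part 1 contains the main theorem of [MS], in which $b_0=1$. Part 2 is their converse theorem, with no assumption on the geodesics and no analyticity on compact sets.

The condition on $b_0$ cannot be dropped. If $W=V_1-V_2$, a rotation independent of $x$ decouples $P$. One of the resulting potentials is $V_1+O(h^2)$, and its eigenvalues are resonances of width zero.

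Let $g_{q,p}(x)=(\pi h)^{-n/4}e^{(ip\cdot(x-q)-|x-q|^2/2)/h}$ be the standard coherent state.

**Theorem B.** Assume (H1) and (H2), with no further analyticity. Let $\gamma$ be an elliptic minimal geodesic at energy $0$. Let $\gamma_h$ be minimal geodesics at energy $\operatorname{Re}\rho$ that converge uniformly to $\gamma$, with feet $y_h$. Suppose that for some $N$ there are $(q_h,p_h)$ with
$$|q_h-y_h|+|p_h|\le N\sqrt{h\log(1/h)},\qquad |\langle u_1,g_{q_h,p_h}\rangle|\ge h^N .$$
Then there are $N'$ and $C$ such that, for small $h$,
$$h^{N'}e^{-2S(\operatorname{Re}\rho)/h}\le|\operatorname{Im}\rho|\le h^{-C}e^{-2S(\operatorname{Re}\rho)/h}.$$
The upper bound needs only (H1) and (H2).

Thus the error $o(1)$ in $h\log|\operatorname{Im}\rho|$ becomes $O(h\log(1/h))$. We do not compute $N'$.

As in [MS, DM], we propagate smallness from the sea back to the well, but the individual steps use different tools. We write $H^k_h$ for the semiclassical Sobolev spaces. Auxiliary notation is local to each proof.

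## 2. Geometry

Put $\ell_t(x)=\varphi(x_t)+\xi_t\cdot(x-x_t)$.

**Lemma 1.**

(a) Near $\partial U_E$ we have $\varphi=\frac23\zeta_+^{3/2}$, and near $\partial\mathcal M_E$ we have $\tilde\varphi=\frac23\tilde\zeta_+^{3/2}$. Here $\zeta,\tilde\zeta$ are smooth defining functions, depending smoothly on $E$.

(b) Both $\varphi$ and $S-\tilde\varphi$ equal $\ell_t+O(|x-x_t|^2)$ near $x_t$, locally uniformly in $t\in(0,T)$. For small $t\ge0$ and $x$ near the foot, $\varphi\ge\ell_t-Ct|x-x_t|^2$.

(c) A crossing at which $\nabla V_1\ne\nabla V_2$ is transversal.

*Proof.* We have $\frac14|\dot x|^2+V-E\ge\sqrt{V-E}\,|\dot x|$, with equality on $\gamma$. So interior arcs of $\gamma$ minimize the action $\int(\frac14|\dot x|^2+V-E)\,dt$ among nearby paths with the same ends. Since $V$ is Lipschitz, $\ddot x$ is bounded. Off the crest, $\ddot x=2\nabla V$.

(a) On both boundaries $\nabla V\ne0$; for the sea this follows from non-trapping. Nearby, $\frac{d^2}{dt^2}V(x_t)\ge c>0$. Hence shortest paths to the boundary reach it in finite time. They are the solutions $x(t,y)$ of $\ddot x=2\nabla V$ starting at rest at a boundary point $y$.

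These solutions are even in $t$. By Whitney's theorem on even functions, $x(t,y)=y+t^2\nabla V(y)+\dots$ is smooth in $(t^2,y)$, and $(t^2,y)$ are collar coordinates. The distance to the boundary is $\int_0^t2(V-E)=t^3\alpha(t^2,y)$, with $\alpha$ smooth and positive. This proves (a).

(b) Move the point $x_t$ by $p$, interpolating the displacement linearly on $[t-\tau,t]$ or on $[t,t+\tau]$. Since $V$ is semiconcave, so are the two resulting actions as functions of $p$. Hence, for some vectors $\eta,\tilde\eta$,
$$\varphi(x_t+p)\le\varphi(x_t)+\eta\cdot p+C|p|^2,\qquad \tilde\varphi(x_t+p)\le\tilde\varphi(x_t)+\tilde\eta\cdot p+C|p|^2 .$$
Now $\varphi+\tilde\varphi\ge S$, with equality at $x_t$. This forces $\tilde\eta=-\eta$ and gives the reverse bounds. From $|\eta|\le|\xi_t|$ and $\eta\cdot\dot x_t=2|\xi_t|^2$ we get $\eta=\xi_t$. The last assertion follows from (a) and the convexity of $s\mapsto s_+^{3/2}$.

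(c) Put $g=V_1-V_2$, so that $V=(V_1+V_2-|g|)/2$. Tangency at $t_*$ would give $g(x_t)=O((t-t_*)^2)$. Perturb $\gamma$ by $\pm\lambda p(t)$, where $p$ is smooth, supported near $t_*$, and $p(t_*)=\nabla g(x_*)$. The quantity
$$|g(x_t+\lambda p)|+|g(x_t-\lambda p)|-2|g(x_t)|$$
is at least $-C\lambda^2$ everywhere, and at least $c\lambda$ for $|t-t_*|\le c\sqrt\lambda$. So the second difference of the action is at most $C\lambda^2-c\lambda^{3/2}<0$. This contradicts minimality. ∎

The set $Y$ is compact: for a small fixed $t$, it is defined in $\partial U$ by $(\varphi+\tilde\varphi)(x(t,y))=S_0$.

## 3. Upper bounds

In Sections 3 and 4, $E=\operatorname{Re}\rho$.

By (H2) and Cauchy's estimates, the symbol of $P_{2,\theta}$ satisfies $\operatorname{Im}p_{2,\theta}\le-c\theta\kappa(|x|)$ wherever $\operatorname{Re}p_{2,\theta}$ is small. In particular it is elliptic over $|x|>R$.

We use the standard propagation estimate [DZ, Theorem E.47]. For an operator $Q$ whose symbol has nonpositive imaginary part, it bounds $w$ microlocally at a point by the sum of three terms: $w$ at an earlier point of the bicharacteristic, $Ch^{-1}\|Qw\|$, and $O(h^\infty)\|w\|$. The norms are taken near the bicharacteristic.

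With non-trapping, this gives $\|w\|_{H^2_h}\le Ch^{-1}\|(P_{2,\theta}-\rho)w\|$. Since $P_{1,\theta}$ is elliptic near the sea, the coupling can be absorbed. Thus
$$\|w\|_{H^2_h}\le Ch^{-1}\|(P_\theta-\rho)w\|\qquad\text{for $w$ supported near }\mathcal M_E. \tag{1}$$

**Lemma 2.** Let $\phi\le S$ be Lipschitz, with $|\nabla\phi|^2\le(V-E)_+$ and $\phi=S$ on $\mathcal M_E$. Put $Z_j=\{V_j\le E+h^{2/3}\}$. For $w\in H^2$,
$$\|e^{\phi/h}w\|_{H^1_h}\le h^{-C}J,\qquad J:=\|e^{\phi/h}(P_\theta-\rho)w\|+\|e^{\phi/h}w\|_{L^2(Z_1)} .$$

*Proof.* Let $\phi_1$ be any bounded Lipschitz weight with $|\nabla\phi_1|^2\le(V-E)_+$. Apply Agmon's identity with the weight $(1-Mh)\phi_1$. Outside $Z_1\cup Z_2$, the effective potential of the $j$-th component is at least $V_j-V+Mh(V-E)$.

For large $M$ this absorbs the $O(h)$ coupling where $V-E\ge c$. Where $V-E<c$, the gap $|V_1-V_2|$ is bounded below, so the coupling costs only $O(h^2)\ll h^{5/3}$. Therefore
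$$\|e^{\phi_1/h}w\|_{H^1_h}\le h^{-C}\big(\|e^{\phi_1/h}(P_\theta-\rho)w\|+\|e^{\phi_1/h}w\|_{L^2(Z_1\cup Z_2)}\big).$$

It remains to bound $X=e^{S/h}\|w\|_{L^2(Z_2)}$. Take $k=Nh\log(1/h)$ and $\phi_1=\min(\phi,S-2k+\tilde\varphi)$. Since $\tilde\varphi=O(h)$ on $Z_2$, the right side above is at most $h^{-C}(J+h^{2N}X)$.

Since $\phi\ge S-\tilde\varphi$, we have $\phi_1\ge S-k-h$ on the layer $k\le\tilde\varphi\le k+h$. Cut $w$ off in this layer and apply (1). We obtain $X\le h^{-C}(h^{-N}J+h^NX)$, with $C$ independent of $N$. Choose $N>C$. ∎

Take $w=u$ and $\phi=\min(\varphi,S)$, noting that $\varphi=O(h)$ on $Z_1$. Elliptic estimates on balls of radius $h$ then give
$$|\partial^\alpha u|\le h^{-C_\alpha}e^{-\min(\varphi,S)/h}. \tag{2}$$

Let $\chi_R$ be a radially nonincreasing cutoff, supported in $|x|<R$ and equal to $1$ on a large ball. Then
$$2i\operatorname{Im}\rho\,\langle\chi_Ru,u\rangle=\langle[\chi_R,P]u,u\rangle . \tag{3}$$
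Together, (2) and (3) prove the upper bound in Theorem B. In particular $\operatorname{Im}\rho=O(h^\infty)$.

## 4. From the width into the barrier

Let $\Omega_\tau=\{V_2<-\tau\}$. The next proof uses defect measures in the manner of [Bu].

**Lemma 3.** For small $\tau>0$ there is $\tau'\in(0,\tau)$ such that, for every $\eta>0$ and small $h$,
$$\|u\|_{H^1_h(\Omega_\tau)}\le\eta\|u\|_{L^2(\Omega_{\tau'})}+C_\eta(|\operatorname{Im}\rho|/h)^{1/2}.$$

*Proof.* A trajectory in $p_2^{-1}(0)$ meets $\{V_2=0\}$ at most once, since otherwise it would be periodic by time reversal. By compactness, we can choose $\tau'$ so that each point of $p_2^{-1}(0)$ over $\overline{\Omega_\tau}\cap\{|x|\le R\}$ has a half-trajectory escaping to infinity within $\Omega_{\tau'}$.

Suppose the estimate fails, and put $w=u/\|u\|_{L^2(\Omega_{\tau'})}$. By elliptic regularity, along a subsequence,
$$\eta\le\|w\|_{H^1_h(\Omega_\tau)}\le C,\qquad \operatorname{Im}\rho=o(h)\|u\|^2_{L^2(\Omega_{\tau'})}.$$
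Away from $\partial\Omega_{\tau'}$, ellipticity gives $w_1=O(h)$ in $H_h^2$. Hence $(P_{2,\theta}-\rho)w_2=O(h^2)$ there.

Let $\mu$ be a defect measure of $w_2$ on $T^*\Omega_{\tau'}$. It is supported in $\{p_2=0,\ |x|\le R\}$ and is flow-invariant over $|x|<R$.

For $|x|\ge R_1$, with $R_1<R$ large, $x\cdot\xi$ is strictly increasing along the flow. Propagation from $|x|>R$ therefore shows that $\mu$ vanishes near $\{|x|\ge R_1,\ x\cdot\xi\le0\}$. On the other hand, (3) gives $\int\xi\cdot\nabla\chi_R\,d\mu=0$ for every choice of $\chi_R$. So $\mu=0$ over $R_1<|x|<R$, and by propagation also over $|x|=R$.

By invariance, $\mu=0$ over a neighbourhood of $\overline{\Omega_\tau}$. Ellipticity for large $|x|$ and large $|\xi|$ now gives $w\to0$ in $H^1_h(\Omega_\tau)$, a contradiction. ∎

Put $s=-\tilde\zeta$, so that $s>0$ inside the sea.

**Lemma 4.** There are $s_0,\epsilon_0,c,C>0$ such that, for $Ch\le\epsilon\le\epsilon_0$,
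$$\|e^{(S-\tilde\varphi)/h}u\|_{L^2(-s_0/4\le s\le0)}\le h^{-C}\big(e^{(S+C\epsilon)/h}|\operatorname{Im}\rho|^{1/2}+e^{-c\epsilon/h}\big).$$

*Proof.* Work in the collar $|s|<s_0$, with tangential coordinates constant along the gradient lines of $s$. Primes denote $\partial_s$. By the eikonal equation for $\tilde\varphi$,
$$|\nabla s|^{-2}(P_2-E)=-h^2\partial_s^2+L(s)-s+r+h^2\cdot(\text{a vector field}).$$
Here $L(s)\ge0$ is $h^2$ times a tangential elliptic operator in divergence form. The function $r$ is smooth and vanishes for $s\le0$.

*The weight.* Define $\Theta(\sigma)$ by $\Theta=0$ for $\sigma\le-1$ and $\Theta''=c(1-\sigma^2)_+^4$, with $\int\Theta''=1$. Then $A=(\Theta-\sigma)^{1/2}$ is $C^2$, equals $\sqrt{-\sigma}$ for $\sigma\le-1$, and vanishes for $\sigma\ge1$. Since $A''<0$ near $(-\infty,-1]$, we have $A''\le C\Theta'$. Set
$$\beta=\epsilon^{2/3},\quad \sigma=\frac{s-\epsilon e^{s/s_0}}{\beta},\quad a=\beta^{1/2}A(\sigma),\quad q=a^2+s=\beta\Theta(\sigma)+\epsilon e^{s/s_0}.$$
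Convexity gives $\Theta\le(\sigma+1)\Theta'$. Also $ha''\le C(h/\epsilon)\Theta'+Ch\epsilon^{2/3}s_0^{-2}$. So for $\epsilon$ small and $\epsilon/h$ large,
$$q'\ge\frac{\epsilon}{3s_0},\qquad q\le Cs_0q',\qquad ha''\le \frac{q'}4,\qquad a^2\le Cs_0,\qquad q'\ge c\ \text{ for }s\ge0, \tag{4}$$
with $c,C$ independent of $s_0$.

Put $\psi=-\int_s^{s_0}a=-\tilde\varphi-\omega(s)$, where $\omega(s)=\int_s^{s_0}(a-\sqrt{s_-})$. The last integrand is nonnegative. It vanishes for $s\ge2\beta$, is $O(\beta^{1/2})$ for $|s|\le2\beta$, and is comparable to $\epsilon|s|^{-1/2}$ for $s\le-2\beta$. Hence
$$0\le\omega\le C\epsilon,\qquad \omega(-s_0/2)-\omega(-s_0/4)\ge c\epsilon . \tag{5}$$

*A Carleman estimate* (compare [Da]). For $v$ compactly supported in the collar, put
$$f_0=-h^2v''+2hav'+(ha'-q+r)v+Lv.$$
Integration by parts gives
$$2\operatorname{Re}\langle f_0,v'\rangle=\int\big(4ha|v'|^2+(q'-ha''-r')|v|^2\big)-\langle L'v,v\rangle ,$$
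$$\operatorname{Re}\langle f_0,v\rangle=\|hv'\|^2+\langle Lv,v\rangle-\int(q-r)|v|^2 .$$
We have $|r|+|r'|\le Cs_+\le Cs_0q'$. So the second identity yields
$$\|h\nabla v\|^2\le C|\langle f_0,v\rangle|+Cs_0\int q'|v|^2.$$

Let $f=e^{\psi/h}(P_2-\rho)e^{-\psi/h}v$. Then $f_0-|\nabla s|^{-2}f=O(h)(|h\nabla v|+(a+h)|v|)$. The pairing of this error with $2v'$ is at most $\int ha|v'|^2+C\|h\nabla v\|^2+Ch\|v\|^2$. For small $s_0$, all errors are absorbed by (4). We get
$$\|\sqrt{q'}\,v\|+\|h\nabla v\|\le Ch^{-1}\|f\|. \tag{6}$$

*Conclusion.* Let $\chi(s)$ be a cutoff in the collar, equal to $1$ for $|s|\le s_0/2$. Let $I_\pm$ be the $H^1_h$ norm of $e^{\psi/h}u$ on $\{s_0/2\le\pm s\le s_0\}$. Agmon's identity for $u_1$ gives
$$\|\chi e^{\psi/h}u_1\|_{H^1_h}\le Ch\big(\|\chi e^{\psi/h}u_2\|_{H^1_h}+I_++I_-\big).$$
Applying (6) to $\chi e^{\psi/h}u_2$, we find $\|\sqrt{q'}\chi e^{\psi/h}u\|\le C(I_++I_-)$.

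Choose $\tau$ so that $\Omega_\tau$ contains the sea minus the layer $\{0\le s<s_0/2\}$. Take $\tau'$ from Lemma 3. Choose $\epsilon_0$ so small that $\psi=0$ on the part of the collar lying in $\Omega_{\tau'}$. By the last inequality in (4),
$$\|u\|_{L^2(\Omega_{\tau'})}\le C\|u\|_{H^1_h(\Omega_\tau)}+CI_- .$$
Lemma 3 with small $\eta$ now gives $I_+\le C(|\operatorname{Im}\rho|/h)^{1/2}+CI_-$.

Finally, $S-\tilde\varphi\le\min(\varphi,S)$, so (2) gives $I_-\le h^{-C}e^{-(S+\omega(-s_0/2))/h}$. The lemma follows from (5). ∎

## 5. Propagation between crossings

We treat two regimes together.

* **Regime (E)**, for Theorem A. Here $E=0$. *Negligible* means $O(e^{-c/h})$ for some $c>0$, and *tempered* means at most $e^{o(1)/h}$.
* **Regime (P)**, for Theorem B. Here $E=\operatorname{Re}\rho$ and the geodesic is $\gamma_h$. *Negligible* means $O(h^\infty)$, and *tempered* means $O(h^{-C})$.

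The Agmon distances depend continuously on $E$, uniformly in $x$. So in (E), estimate (2) and Lemma 4 hold with the distances at energy $0$, up to tempered factors. In (P), the bound on $\ddot x$ gives $\gamma_h\to\gamma$ in $C^1$. So the crossings converge, and all geometric constants below are uniform in $h$.

For $t\in(0,T)$, call $u$ **small at $t$** if $\|e^{\psi/h}u\|$ is negligible on a small ball around $x_t$, where
$$c|x-x_t|^2\le\varphi-\psi\le C|x-x_t|^2.$$
By (2) and Hölder's inequality, this does not depend on the choice of $\psi$ or of the ball. By elliptic estimates, it implies the corresponding pointwise bounds for $u$ and its derivatives.

Apply Lemma 4 with a small fixed $\epsilon$ in (E), and with $\epsilon=Nh\log(1/h)$ for every $N$ in (P). With Lemma 1(b), this shows:
$$\text{if $e^{2S/h}|\operatorname{Im}\rho|$ is negligible, then $u$ is small at every $t<T$ close to $T$.} \tag{7}$$

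**Lemma 5.** Let $0\le t_0<t_2<T$, with no crossing in $[t_0,t_2)$. If $u$ is small at $t_2$, then it is small locally uniformly on $(t_0,t_2]$. If moreover $t_0=0$ and the regime is (E), then $u$ is exponentially small near the foot $y$.

*Proof.* We view $u$ as a solution of a heat equation and use logarithmic convexity, as in [Po]. The time-dependent weight has no singularity at $\partial U$.

By iteration, we may assume that the interval is short. Let $V_j$ be the lower potential on it and $V_k$ the other one. For large $K$, solve
$$\partial_t\psi+|\nabla\psi|^2=V_j-E,\qquad \psi(t_0,x)=\ell_{t_0}(x)-K|x-x_{t_0}|^2 .$$
The geodesic is a characteristic. So in a thin tube around it,
$$\big|\psi-\ell_t+K|x-x_t|^2\big|\le|x-x_t|^2.$$
By Lemma 1(b), $\psi\le\varphi-|x-x_t|^2$ there.

With a cutoff $\chi$ to the tube, put
$$v(t)=\chi(x-x_t)\,e^{(\psi-(t-t_0)(\rho-E))/h}u .$$
This function is tempered, and all terms containing derivatives of $\chi$ are negligible. Let $H=-h\Delta$, and let $A=2\nabla\psi\cdot\nabla+\Delta\psi$, which is antisymmetric. Then
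$$(\partial_t+A+H)v_j=f,\qquad \|f\|\le C\|v_k\|_{H^1_h}+\text{negligible}.$$

We claim that
$$\|v_k\|_{H^1_h}\le C\|v_j\|+\text{negligible}. \tag{8}$$
Moving the centre of the Gaussian weight by $O(\delta)$ costs a factor $e^{C\delta^2/h}$. So we can choose $\delta\ge\sqrt h$ such that $e^{-\delta^2/h}$ is negligible and $u$ is uniformly small on $[t_2-\delta,t_2]$. On this interval (8) is immediate.

For $t\le t_2-\delta$, we have $V_k-\operatorname{Re}\rho-|\nabla\psi|^2\ge c\delta$ on the ball $|x-x_t|\le c\delta$. (If $t_2$ is a crossing, this uses transversality.) Outside that ball, $v$ is negligible. Agmon's identity for the $k$-th equation gives
$$\delta\|v_k\|_{H^1_h}^2\le Ch\|v_j\|\|v_k\|_{H^1_h}+\text{negligible},$$
which proves (8).

Let $\eta>0$ be a negligible number dominating the errors. Put $w=(v_j,\eta)\in L^2\oplus\mathbb C$, and let $A$ and $H$ act as zero on $\mathbb C$. Then $(\partial_t+A+H)w=f$ with $\|f\|\le C\|w\|$. Set $\mathcal N=\|w\|^2$ and $\Lambda=\langle Hw,w\rangle/\mathcal N$. We compute
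$$(\log\mathcal N)'=-2\Lambda+O(1), \tag{9}$$
$$\mathcal N\Lambda'=-2\|(H-\Lambda)w\|^2+2\operatorname{Re}\langle(H-\Lambda)w,f\rangle-2\operatorname{Re}\langle Hw,Aw\rangle .$$
Integration by parts bounds the last term by $C(\Lambda+1)\mathcal N$. Hence $\Lambda'\le C(\Lambda+1)$, and so
$$\int_t^{t_2}\Lambda\le\frac{C}{t-t_0}\int_{t_0}^t(\Lambda+1).$$
By (9),
$$\mathcal N(t)\le C\,\mathcal N(t_0)^{1-\vartheta}\mathcal N(t_2)^{\vartheta},\qquad \vartheta=\frac{t-t_0}{t-t_0+C}.$$
Since $\mathcal N(t_0)$ is tempered and $\mathcal N(t_2)$ is negligible, the first assertion follows.

In (E) with $t_0=0$, we get $\|v(t)\|\le e^{(-ct+o(1))/h}$, with $c$ independent of $t$. Since $|x_t-y|=O(t^2)$ and $\xi_t=O(t)$, we have $\psi(t,y)\ge-Ct^3$. A small fixed $t$ gives the second assertion. ∎

## 6. Propagation through a crossing

**Proposition 6.** Let $t_*$ be a crossing time. Assume $\gamma$ is admissible in (E), or elliptic in (P). If $u$ is small locally uniformly on some interval $(t_*,t_*+\delta)$, then $u$ is small at $t_*$.

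### 6.1 Reduction

Relabel the components so that the geodesic enters $\{V_2<V_1\}$. As in [Pe], solve near $x_*$ the noncharacteristic problems
$$|\nabla\psi_j|^2=V_j-E,\qquad \nabla\psi_j(x_*)=\xi_*,\qquad \psi_j=\ell_{t_*}-K_1|x-x_*|^2\ \text{ on the crest},$$
with $K_1$ large. Choose coordinates $(x',x_n)$ centred at $x_*$ in which the crest is $\{x_n=0\}$ and $2\nabla\psi_2\cdot\nabla=\partial_n$. Then
$$V_1-V_2=x_na(x),\qquad \psi_1-\psi_2=x_n^2\tilde a(x),\qquad a,\tilde a>0.$$

Define $\psi=\psi_1$ for $x_n\le0$ and $\psi=\psi_2$ for $x_n\ge0$. This function is $C^{1,1}$, and $|\nabla\psi|^2=V-E$. The difference $\psi-\ell_t$ vanishes to second order at $x_t$, and its tangential Hessian is continuous.

By Lemma 1(b), $\psi\le\varphi-c|x-x_t|^2$ on the slice $\{x_n=\text{const}\}$ through $x_t$. In particular
$$\psi\le\varphi,\qquad \psi_2\le\varphi-c\big(|x'|^2+(x_n)_-^2\big).$$

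Put $v=e^{\psi_2/h}u$. It is tempered. By these bounds and the hypothesis,
$$v\ \text{ is negligible on compact subsets of a punctured neighbourhood of }0. \tag{10}$$
It solves
$$(Q+x_na)v_1+hB'v_2=0,\qquad Qv_2+hBv_1=0, \tag{11}$$
where $Q=-h^2\Delta+h\partial_n+h\Delta\psi_2+E-\rho$. The operators $B,B'$ are semiclassical of first order. In Euclidean coordinates, $B$ has principal symbol $b(x,\xi+i\nabla\psi_2)$.

It suffices to show that $v$ is negligible near $0$.

### 6.2 Regime (P)

Multiply $v$ by a cutoff $\chi$ equal to $1$ near $0$, and keep the name $v$. By (10), the system (11) holds modulo $O(h^\infty)$. Extend the coefficients to be constant outside a compact set, keeping the metric and $a$ positive.

Fix $N$ large, and put $L=N\log(1/h)$ and $\lambda=\sqrt{hL}$. Below, constants are independent of $N$ once $h$ is small.

**Step 1: frequency localization.** We show that
$$\|1_{|hD|\ge C\lambda}\,v\|\le h^{N-C}. \tag{12}$$
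Let $D_*$ be either $D'$ or $D_n$. For a constant $\Gamma$, put
$$\Omega=\exp\big(\lambda\min(|D_*|,\Gamma\lambda/h)\big),\qquad 1\le\Omega\le h^{-\Gamma N}.$$
If a coefficient $g$ is smooth in the corresponding variables, Fourier decomposition in those variables gives
$$\|\Omega g\Omega^{-1}-g\|\le C\sup\int|\hat g(k)|\min(e^{\lambda|k|}-1,\,h^{-\Gamma N})\,dk\le C\lambda . \tag{13}$$
The supremum is over the remaining variables. For small $h$, the constant is independent of $\Gamma$.

For $D_*=D_n$, let $w=\Omega v$. By (13), $w$ solves (11) with error $O(\lambda)\|w\|_{H^2_h}+O(h^\infty)$. Ellipticity at high frequency gives $\|w\|_{H^2_h}\le C\|w\|+O(h^\infty)$. Pair the system with $h\partial_nw$ and take real parts. Apart from $h\partial_n$, the terms of (11) contribute $O(h)\|w\|^2_{H^1_h}$. Hence
$$\|hD_nw\|\le C\lambda\|w\|+O(h^\infty).$$

For $D_*=D'$, use instead $\tilde v=\chi e^{\tilde\psi/h}u$, where $\tilde\psi=(1-\vartheta)\psi+\vartheta\psi_2$ and $\vartheta=C_1\lambda^2$. For large fixed $C_1$, the cutoff errors are $O(h^{N-C})$. The conjugated operator is
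$$-h^2\Delta+2h\nabla\tilde\psi\cdot\nabla+a\operatorname{diag}\big((x_n)_+,(x_n)_-\big)+O_{H^1_h\to L^2}(\lambda^2).$$
Its coefficients are smooth in $x'$, uniformly in $x_n$, and $\nabla\tilde\psi$ is real and Lipschitz. Moreover $\operatorname{Re}(\Omega a\Omega^{-1})\ge0$ on each slice, by (13). Pairing the equation for $w=\Omega\tilde v$ with $w$ therefore gives
$$\|h\nabla w\|\le C\lambda\|w\|+h^{N-\Gamma N-C}.$$

In both cases, use
$$\|w\|\le\|1_{|hD_*|\le2C\lambda}w\|+(2C\lambda)^{-1}\|hD_*w\|.$$
This yields $\|w\|\le h^{-C_2N-C}+h^{N-\Gamma N-C}$, with $C_2$ independent of $\Gamma$. Take $\Gamma=C_2+1$. Then the part of $\Omega^{-1}w$ with $|hD_*|\ge\Gamma\lambda$ has norm at most $h^{N-C}$.

Finally, $v=e^{-(1-\vartheta)(x_n)_-^2\tilde a/h}\tilde v$, and all $x'$-derivatives of this factor are uniformly bounded. So the tangential localization passes from $\tilde v$ to $v$. This proves (12).

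**Step 2: reduction to an ODE.** Let $M$ be a large constant, and put
$$m=\exp\min(ML|x_n|,L/4),\qquad X=\sup m\,(|v_1|+h^{-1/2}|v_2|).$$
Interpolate (12) with the tempered bounds on higher derivatives. This shows that $v$ equals its smooth frequency truncation to $|hD|\lesssim\lambda$, up to $O(h^{N/2-C})$ in $C^2$. The kernel of the truncation decays rapidly on the scale $\sqrt{h/L}$, while $m$ varies on the scale $1/(ML)$. Hence
$$\sup m|(h\partial)^\alpha v_j|\le C\lambda^{|\alpha|}\sup m|v_j|+h^{N/4-C},\qquad|\alpha|\le2,$$
with $C$ also independent of $M$.

Suppose $X\ge h^{N/4-C_3}$, where $C_3$ is large enough to absorb the additive errors. On the box $|x'|,|x_n|\le r:=1/(4M)$, the system (11) becomes
$$\partial_nv_1+h^{-1}x_na\,v_1=O(LX/m),\qquad \partial_nv_2+\mathsf b\,v_1=O(\sqrt h\,LX/m).$$
Here $\mathsf b(x)=b(x,i\nabla\psi_2)$, and $|\mathsf b(0)|\ge c$ by ellipticity.

Put $G=\exp(-h^{-1}\int_0^{x_n}s\,a(x',s)\,ds)$. The first equation gives
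$$v_1=v_1(x',0)\,G+O\Big(\frac{hLX}{m\,(|x_n|+\sqrt h)}\Big). \tag{14}$$

Integrate the second equation over $[-r,r]$. The boundary values are $O(h^\infty)$ by (10). Also $|\int\mathsf bG\,dx_n|\ge c\sqrt h$ and $\int L/m\,dx_n\le2/M$. Thus
$$|v_1(x',0)|\le(C/M+o(1))X.$$
By (14), the same bound holds for $m|v_1|$. Integrating the second equation from the nearer endpoint $\pm r$ gives it for $h^{-1/2}m|v_2|$. Outside the box, $v=O(h^\infty)$.

For large $M$ we obtain $X\le X/2$, a contradiction. So $X\le h^{N/4-C_3}$ for every $N$, and $v=O(h^\infty)$. ∎

### 6.3 Regime (E)

The function $e^{is/h}u(x)$ solves the system in $(x,s)$ obtained from $h^{-2}(P-\rho)u=0$ by replacing $1/h$ with $D_s$. Since $V_j(x_*)>0$, this system is elliptic near $x_*$, with uniformly analytic coefficients. By interior analytic estimates [MN], $u$ extends holomorphically and boundedly to a fixed complex neighbourhood of $x_*$. Define
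$$\tilde F(z)=\limsup_{h\to0,\ \tilde z\to z}h\log|u(\tilde z)|,\qquad F=\tilde F+\operatorname{Re}\psi_2 .$$
These functions are plurisubharmonic, or identically $-\infty$.

By the two-constants theorem on half-discs and by (10), $F\le0$ at real points and $F<0$ at real points other than $0$. We must show that $F(0)<0$. **Assume that $F(0)=0$.**

**Step 1: a contact principle.** Let $\Phi$ be real and $C^1$, and suppose $\tilde F-\Phi$ has a finite local maximum at $z^0$. Put $\zeta=2\partial_z\Phi(z^0)$, in Euclidean coordinates. Then
$$V_j(z^0)-\zeta\cdot\zeta=0\quad\text{for some }j. \tag{15}$$

Indeed, we may assume that the maximum is strict. Along a subsequence, $e^{-\Phi/h}|u|$ has local maxima $z_h\to z^0$. By Montel's theorem, a subsequence of $u(z_h+hZ)/|u(z_h)|$ converges to a nonzero entire function bounded by $|e^{\zeta\cdot Z}|$. By Liouville's theorem, this limit is a constant vector times $e^{\zeta\cdot Z}$. Passing to the limit in the equation gives (15).

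**Step 2: a quadratic bound.** We claim that, near $0$,
$$F(z)\le A_0|\operatorname{Im}z|^2 . \tag{16}$$

Write $z=x+i\eta$ in Euclidean coordinates centred at $x_*$. At each real point, $\psi$ is touched from below by a quadratic polynomial $\pi$ with bounded coefficients. Since $\pi\le\varphi$, the two-constants theorem applies to $e^{\pi/h}u$. It gives $\tilde F(x+i\eta)\le-\psi(x)+C_0|\eta|$.

Let $d=r_0^2-|x|^2$ and $\Phi=-\psi(x)+A|\eta|^2/d$, with $A$ large. Then $\tilde F-\Phi\le C_0^2d/(4A)$. So a positive supremum of $\tilde F-\Phi$ over $\{d>0\}$ would be attained at an interior point with $0<|\eta|\le C_0d/A$. At that point, since $V_j\ge|\nabla\psi|^2$,
$$\operatorname{Re}(V_j(z)-\zeta\cdot\zeta)=\operatorname{Re}V_j(z)-|\nabla_x\Phi|^2+|\nabla_\eta\Phi|^2\ge(4A^2-CA-C)\frac{|\eta|^2}{d^2}>0$$
for both $j$. This contradicts (15).

So $\tilde F\le\Phi$. Since $\psi_2\le\psi$, (16) follows. Its form is unchanged in the real-analytic coordinates of §6.1, which we use from now on.

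**Step 3: an adapted weight.** With $\zeta$ standing for $h\partial_z$, the diagonal principal symbols of (11) are $q_j-\rho$, where
$$q_2=\zeta_n+O(|\zeta|^2),\qquad q_1=q_2+z_na.$$
Near the origin, factor
$$q_2-\rho=e(z,\zeta,\rho)\,\big(\zeta_n-k(z,\zeta',\rho)\big),$$
with $e$ close to $1$ and $k(z,\zeta',0)=O(|\zeta'|^2)$. Let $\phi(z,\omega,\rho)$ be the holomorphic solution of
$$\partial_n\phi=k(z,\partial'\phi,\rho),\qquad \phi|_{z_n=0}=\omega\cdot z' .$$
Then $\phi(z,\omega,0)=\omega\cdot z'+O(|z_n||\omega|^2)$.

Fix $K\ge\max(8A_0,a(0))$, then a small $\omega_0$, and then a small box
$$\mathcal B=\{|z'|,|\operatorname{Re}z_n|,|\operatorname{Im}z_n|\le r\}.$$
For small $p\in\mathbb C^{n-1}$ and small $\delta\ge0$, put
$$\Psi_\rho(z)=\max_{|\omega|\le\omega_0}\Big(\operatorname{Re}\big(\phi(z,\omega,\rho)-\omega\cdot p\big)-\frac{|\omega|^2}{4K}\Big),$$
$$\Phi_\rho=\Psi_\rho+K(\operatorname{Im}z_n)^2-\delta(\operatorname{Re}z_n)^2 .$$
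The idea of the last term comes from [MS].

On $\mathcal B$, the function being maximized is uniformly concave in $\omega$, with an interior maximum. So $\Psi_\rho$ is smooth in all variables. It equals $K|z'-p|^2$ on $z_n=0$, and it satisfies $q_2(z,2\partial\Psi_\rho)=\rho$.

At $\zeta=2\partial\Phi_\rho$ we therefore have $q_2-\rho=e\mu$ and $q_1-\rho=e\mu+z_na$, where $\mu=-2\delta\operatorname{Re}z_n-2iK\operatorname{Im}z_n$. For small $\delta>0$, we have $|\mu+a(0)z_n|\ge a(0)|z_n|/2$. Since $a/e$ is close to $a(0)$,
$$|q_j(z,2\partial\Phi_\rho)-\rho|\asymp|z_n|\quad\text{on }\mathcal B,\qquad j=1,2. \tag{17}$$

For $p=0$ and $\delta=0$, (16) gives $F-\Phi_0\le-\frac K4(|z'|^2+(\operatorname{Im}z_n)^2)$. Also $F(0,\pm r)<0$. So $F-\Phi_0$ is negative on $\partial\mathcal B$ and zero at the origin.

Fix a small $\delta>0$. By upper semicontinuity, for all small $p$ the maximizers of $F-\Phi_0$ on $\mathcal B$ are interior. By Step 1 and (17), they lie on $z_n=0$. They are therefore the maximizers of
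$$F(z',0)-K|z'-p|^2 ,$$
and by (16) they are $O(|p|)$.

**Step 4: avoiding the zeros of the coupling.** We show that for some small $p$ the maximizer $z^0$ is unique and $b_0(z^0)\ne0$. For $n=1$ this is immediate. For $n\ge2$ we use the sliding-paraboloid form of the Alexandrov–Bakelman–Pucci argument.

Let $z_i'$ be a maximizer for $p_i$, $i=1,2$. Let $\pi_i=K|z'-p_i|^2+\text{const}$ be the paraboloid touching $F(\cdot,0)$ from above at $z_i'$. Then
$$F(\cdot,0)\le\pi_1-(\pi_1-\pi_2)_+.$$
The function $\pi_1-\pi_2$ is affine, has slope $2K|p_1-p_2|$, and is nonnegative at $z_2'$. Apply the sub-mean inequality on a small ball with centre $z_1'$ and radius $\varrho\ge2|z_1'-z_2'|$. It gives
$$0\le K\varrho^2-cK|p_1-p_2|\varrho .$$
Hence $|p_1-p_2|\le C|z_1'-z_2'|$.

The zero set of $b_0(\cdot,0)$ has measure zero in $\mathbb C^{n-1}$. The parameters $p$ with a maximizer in this set form a Lipschitz image of a subset of it, hence also a null set.

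Moreover, the maximum value plus $K|p|^2$ is convex in $p$. Wherever it is differentiable, the maximizer is unique. So almost every small $p$ works.

**Step 5: rescaling by $\sqrt h$.** Put $\mathbf v=(v_1,h^{-1/2}v_2)$. Along a subsequence, the maximum points $z_h$ of $e^{-\Phi_\rho/h}|\mathbf v|$ on $\mathcal B$ converge to $z^0$. Let $\zeta_h=2\partial\Phi_\rho(z_h)\to\zeta^0$. By Montel's theorem, we may assume that
$$\frac{\mathbf v(z_h+\sqrt hZ)\,e^{-\zeta_h\cdot Z/\sqrt h}}{|\mathbf v(z_h)|}\longrightarrow w(Z),$$
where $w$ is entire and
$$|w(0)|=1,\qquad |w(Z)|\le \exp\big(\tfrac12\operatorname{Hess}\Phi_0(z^0)(Z,Z)\big).$$

By (17), the two numbers $h^{-1/2}(q_j(z_h,\zeta_h)-\rho)$ have comparable moduli. If they were unbounded, (11) would force $w=0$. So we may assume that they converge to limits $\alpha_j$. In the limit, (11) becomes
$$(\mathcal L+a(z^0)Z_n+\alpha_1)w_1=0,\qquad(\mathcal L+\alpha_2)w_2=-b^0w_1 .$$
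Here $\mathcal L=\nu\cdot\partial_Z+\partial_zq_2\cdot Z$ and $\nu=\partial_\zeta q_2$, evaluated at $(z^0,\zeta^0)$. The component $\nu_n$ is close to $1$. The number $b^0$ is the symbol of $B$ at $(z^0,\zeta^0)$. It is nonzero by Step 4 and admissibility.

Let $\omega^0$ be the maximizer in the definition of $\Psi_0(z^0)$, and put $\phi^0=\phi(\cdot,\omega^0,0)$. Differentiating $q_2(z,\partial\phi)=0$ gives two facts.

* Differentiation in $z$ shows that $\mathcal L$ annihilates $\mathcal E(Z)=\exp(\frac12\partial^2\phi^0(z^0)(Z,Z))$.
* Differentiation in $\omega$ shows that $\partial_\omega\phi$ is constant on the complex characteristic curve of $\phi^0$ through $z^0$. So $\omega^0$ remains the maximizer along this curve, and $\Psi_0-\operatorname{Re}\phi^0$ attains its minimum at every point of it. The Hessian of this difference therefore vanishes on the tangent line $\mathbb C\nu$.

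Restrict to $Z=\tau\nu/\nu_n$ with $\tau\in\mathbb R$, so that $Z_n=\tau$. Put $\mathsf w(\tau)=e^{\alpha_2\tau/\nu_n}w(Z)/\mathcal E(Z)$. The two facts give
$$|\mathsf w(\tau)|\le e^{-\delta\tau^2+C|\tau|},\qquad \mathsf w_1'=-(\hat a\tau+\hat\alpha)\mathsf w_1,\qquad \mathsf w_2'=-\hat b\,\mathsf w_1,$$
with constants satisfying $\operatorname{Re}\hat a>0$ and $\hat b\neq0$. Therefore
$$0=\int_{\mathbb R}\mathsf w_2'\,d\tau=-\hat b\,\mathsf w_1(0)\int_{\mathbb R}e^{-\hat a\tau^2/2-\hat\alpha\tau}d\tau .$$
The Gaussian integral is nonzero, so $\mathsf w_1\equiv0$. Then $\mathsf w_2$ is constant and decays, so it vanishes too. This contradicts $|w(0)|=1$, and Proposition 6 is proved. ∎

## 7. Proofs of the theorems

Suppose that $e^{2S/h}|\operatorname{Im}\rho|$ is negligible. Start from (7) and apply Lemma 5 and Proposition 6 alternately. After finitely many steps we obtain:
$$u\text{ is small at every }t\in(0,T). \tag{18}$$

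### Theorem A

*Part 1.* Section 3 gives $\limsup h\log|\operatorname{Im}\rho|\le-2S_0$. If the conclusion fails, then $e^{2S_0/h}|\operatorname{Im}\rho|$ is exponentially small along a subsequence. By (18) and Lemma 5, $u$ is exponentially small near $y$ along that subsequence. This contradicts the hypothesis.

*Part 2.* Let $y\in Y$, and construct $v(t)$ as in Lemma 5 on a short interval $[0,t_1]$, independent of $y$. On this interval $V_2-V_1$ is bounded below, so (8) holds without any smallness hypothesis. By (9), $\mathcal N(t)\le C\mathcal N(0)$, which is negligible. Thus $e^{\varphi/h}u$ is exponentially small near $x_t$ for $0<t\le t_1$.

For small $\delta$, each point of the shell $\{\delta\le\varphi\le2\delta\}$ either is such an $x_t$ or satisfies $S_0-\tilde\varphi<\varphi$. By (2) and compactness, $e^{(S_0-\tilde\varphi)/h}u$ is exponentially small in $H^1_h$ near the shell.

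Let $\chi$ be smooth, equal to $0$ for $\varphi\le\delta$ and to $1$ for $\varphi\ge2\delta$. Apply Lemma 2 to $w=\chi u$, with $\phi=S-\tilde\varphi$ at energy $\operatorname{Re}\rho$. It shows that $e^{S_0/h}u$ is exponentially small in $H^1_h$ on the sea. Now (3) gives the claim.

*Part 3.* For sufficiency, apply the argument of Part 1 at every point of the compact set $Y$. For necessity, apply Part 2 along subsequences. ∎

### Theorem B

The upper bound was proved in Section 3. If the lower bound fails for every $N'$, then $e^{2S/h}|\operatorname{Im}\rho|=O(h^\infty)$ along a subsequence. So (18) holds in regime (P).

Write $y=y_h$. For small $\omega\in\mathbb R^n$, solve
$$\partial_t\psi+|\nabla\psi|^2=V_1-E,\qquad\psi(0,x,\omega)=\omega\cdot(x-y)-\tfrac12|x-y|^2,$$
for $0\le t\le t_1$ and $x$ near $y$. By Lemma 1(b), $\psi(t,x,0)\le\varphi-\frac14|x-x_t|^2$ if $t_1$ and the neighbourhood are small. Also $\partial_\omega\psi(t,x_t,0)=0$.

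Extend $\psi$ and the symbols below almost analytically in $\omega$. We use complex $\omega$ with $|\omega|\le N\sqrt{h\log(1/h)}$. The eikonal and transport equations then hold modulo $O(h^\infty)$, and
$$|e^{\psi/h}|\le h^{-C}e^{(\varphi-|x-x_t|^2/8)/h}.$$

Let $\chi$ be a cutoff near $y$, equal to $1$ near $\{x_t:0\le t\le t_1\}$. For a $\mathbb C^2$-valued classical symbol $\sigma(x,\omega;h)$ of order $0$, put
$$J_t(\sigma)=\int\chi\,u\cdot\sigma\,e^{\psi(t,x,\omega)/h}dx .$$
By (2), $J_0(\sigma)=O(h^{-C})$, with an exponent independent of $\sigma$. By (18), $J_{t_1}(\sigma)=O(h^\infty)$.

We claim that for every $\sigma$ there is another such symbol $\sigma'$ with
$$J_0(\sigma)=hJ_0(\sigma')+O(h^\infty). \tag{19}$$

First let $\sigma=(\sigma_1,0)$. Construct a WKB solution $\sigma(t)e^{\psi/h}$ of $h\partial_tz=({}^tP-E)z$ modulo $O(h^\infty)e^{\psi/h}$. The first component of $\sigma(t)$ is determined by transport equations with initial value $\sigma_1$. The second is determined algebraically, because $V_2\ne V_1$, and it is $O(h)$.

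Since $(P-E)u=i(\operatorname{Im}\rho)u$, the quantity $J_t(\sigma(t))$ is constant in $t$ modulo $O(h^\infty)$. Hence $J_0(\sigma(0))=O(h^\infty)$, which gives (19).

Next let $\sigma=(0,\sigma_2)$. Integrate $(P-\rho)u=0$ against
$$\chi\,\Big(0,\ \frac{\sigma_2}{V_2-E-\nabla\psi\cdot\nabla\psi}\Big)e^{\psi/h}\qquad(t=0).$$
The denominator does not vanish near $y$, and we again obtain (19).

Iterating (19) gives $J_0((1,0))=O(h^\infty)$, uniformly in $\omega$. Take $\omega=q_h-y-ip_h$. Then $\overline{g_{q_h,p_h}}$ equals $e^{\psi(0,\cdot,\omega)/h}$ times a constant of size $O(h^{-n/4})$. Hence $\langle u_1,g_{q_h,p_h}\rangle=O(h^\infty)$, contrary to the hypothesis. ∎
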